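# Confluence of duplicated diffusions with additive noise: an exact criterion and a chaotic gradient system in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two solutions of an ergodic stochastic differential equation on $\mathbb R^d$ driven by the same Brownian path. Lemaire, Pagès and Panloup gave sufficient conditions for this duplicated system to have a unique invariant distribution (weak confluence) and for the two paths to merge almost surely (pathwise confluence). For a dissipative drift and a non-degenerate additive noise, we obtain necessary and sufficient conditions. Weak confluence holds if and only if the top Lyapunov exponent $\lambda_1$ is non-positive, and pathwise confluence holds if and only if $\lambda_1<0$. We then show that all three signs occur among gradient systems. In particular, we construct a smooth radial potential on $\mathbb R^2$ with $\lambda_1>0$. This answers a question of Flandoli, Gess and Scheutzow in the negative, in the smallest possible dimension.

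*AMS classification:* 60H10, 60J60, 37H15, 60G10.

## 1. Introduction and motivations

Two copies of an ergodic diffusion fed with the same noise may or may not forget that they started from different points. The answer matters in simulation. Lemaire, Pagès and Panloup [LPP] showed that the Richardson–Romberg extrapolation of an invariant distribution costs no additional variance, provided the duplicated system has only one invariant distribution. We determine exactly when this happens for the equation

$$dX_t=b(X_t)\,dt+\sigma\,dW_t,\qquad X_0=x\in\mathbb R^d. \tag{1}$$

Here $W$ is a $d$-dimensional Brownian motion and $\sigma$ is an invertible matrix. Our standing assumption is the following.

**(H)** The drift $b$ is $\mathcal C^2$ and, for some $m\ge2$ and $c,C>0$,
$$(b(x)|x)\le C-c|x|^m,\qquad \|Db(x)\|+\|D^2b(x)\|\le C(1+|x|^m).$$

Under (H), equation (1) has a unique invariant distribution $\nu$. Denote its solution by $X^x$. The *duplicated system* $(X^x,X^y)$ always has the invariant distribution $\nu_\Delta$, the image of $\nu$ under $x\mapsto(x,x)$. Following [LPP], we call (1)

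- *weakly confluent* if $\nu_\Delta$ is the only invariant distribution of the duplicated system;
- *pathwise confluent* if $X^x_t-X^y_t\to0$ a.s. for all $x,y$.

The top Lyapunov exponent is
$$\lambda_1=\lim_{t\to\infty}\frac1t\,\mathbb E_\nu\log\|J_t\|,\qquad\text{where }\ \dot J_t=Db(X_t)J_t,\quad J_0=I_d .$$

▷ *Confluence criteria.* The main multidimensional result of [LPP], Theorem 2, gives sufficient conditions. For additive noise, its weak criterion asks that a weighted average of $(b(x)-b(y)|x-y)$, in some Euclidean structure, be negative under every off-diagonal coupling of $\nu$ with itself. Its pathwise criterion asks for pointwise negativity, which excludes multi-well potentials.

Later work derives confluence from local stability, typically $\lambda_1<0$, together with a contractibility condition; see Flandoli, Gess and Scheutzow [FGS] and Newman [N]. The sign of $\lambda_1$ was known to be decisive in two settings. Baxendale [B] treats compact manifolds, under non-degeneracy assumptions on the two-point motion and on the projective process. Cranston, Gess and Scheutzow [CGS] treat isotropic flows, for which the distance is itself a diffusion. For general random dynamical systems the link with $\lambda_1$ is much looser [SV].

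In Section 2 we prove, under (H) alone, that weak confluence is equivalent to $\lambda_1\le0$ and pathwise confluence to $\lambda_1<0$ (Theorem 1). No irreducibility or Hörmander condition is imposed on the linearized equation or on the duplicated system.

▷ *Gradient systems.* Let $b=-\nabla U$ and let $\sigma>0$ be a scalar. Weak confluence is proved in [LPP] for a class of super-quadratic potentials when $\sigma$ is large, and for $U=(|x|^2-1)^2/4$ and every $\sigma$. In [FGS], weak synchronization of gradient systems is reduced to a local stability condition. That condition is verified there for small noise and for large noise under suitable assumptions, and for $U=g(|x|^2)$ with $g$ convex. Whether it always holds is left as an open problem.

In Section 3 we show that it does not: in every dimension $d\ge2$, some smooth confining potential has $\lambda_1>0$ (Theorem 2). The closest earlier results concern reflected Brownian motion. Burdzy, Chen and Pal [BCP] proved non-confluence outside a small ball in a three-dimensional torus. Burdzy, Chen and Jones [BCJ, Proposition 2.3] found that the corresponding exponent vanishes for the exterior of a disc. That borderline case is the starting point of our construction.

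Section 4 shows that $\lambda_1=0$ also occurs for a gradient system, and returns to the extrapolation problem.

We do not treat state-dependent or degenerate diffusion coefficients. For those, and for non-smooth drifts, the criteria of [LPP] are not superseded.

**Notations.** $(\cdot|\cdot)$ is the Euclidean inner product and $\|\cdot\|$ the operator norm. Positive constants $c,C$ may change from line to line. We write $X=X^x$, $Y=X^y$, $Z=Y-X$ and
$$\Gamma_t=\int_0^t\big(1+|X_s|^m+|Y_s|^m\big)\,ds .$$
When only $X$ is involved, we take $y=x$.

## 2. An exact criterion for confluence

**Theorem 1.** *Assume* (H).

*(a) Weak confluence. The following are equivalent:*

- *(i) equation (1) is weakly confluent;*
- *(ii) $X^x_t-X^y_t\to0$ in probability for all $x,y\in\mathbb R^d$;*
- *(iii) $\lambda_1\le0$.*

*(b) Pathwise confluence. Equation (1) is pathwise confluent if and only if $\lambda_1<0$. In that case the convergence is a.s. exponentially fast.*

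**Remark 1.** ▷ For equation (1) under (H), every sufficient condition of [LPP, Theorem 2] is therefore a way of checking the sign of $\lambda_1$.

▷ Confluence for $\lambda_1<0$ is essentially known [FGS, N], and we include it for completeness. The new content is the case $\lambda_1=0$ and the converse implications.

▷ The proof splits the linearized equation into irreducible blocks, as in [FK]. On each block we build a corrector, in the spirit of the regularity theory of random matrix products [BL]. The corrected log-distance is then a chain of Lamperti type [L].

### 2.1 Preliminaries

**Moment bounds.** Let $V(x,y)=e^{\varepsilon(|x|^2+|y|^2)}$ with $\varepsilon$ small. By (H), the generator $\mathcal A$ of $(X,Y)$ satisfies
$$\mathcal AV\le\big(C-c(1+|x|^m+|y|^m)\big)V,\qquad\text{hence}\qquad \mathcal AV\le C-V. \tag{2}$$
We use three standard consequences of (2) and of the ellipticity of (1); see [MT].

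- The pair $(X,Y)$ is a non-explosive Feller process with tight laws, and $\nu$ has moments of all orders.
- For some $R$, fixed from now on, the first integer $\tau\ge1$ with $|X_\tau|,|Y_\tau|\le R$ satisfies $\mathbb Ee^{c\tau}\le CV(x,y)$.
- Uniformly for $x$ in a bounded set, $X^x$ can be coupled with a stationary solution so that the two coincide after a time with exponential tails.

Consider a family of stopping times $\tau$, with starting points in a bounded set. The filtration may be enlarged by independent variables. We call the family *admissible* if $\sup\mathbb Ee^{c\tau}<\infty$ for some $c>0$. By (2), $\mathbb E\exp(c\Gamma_\tau-C\tau)\le V(x,y)$. The Cauchy–Schwarz inequality then gives, for every admissible family,
$$\sup\mathbb E\,e^{c'\Gamma_\tau}<\infty\quad\text{for some }c'>0. \tag{3}$$

**Irreducible blocks.** Let $\{0\}=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_l=\mathbb R^d$ be a maximal chain of subspaces invariant under all the matrices $Db(x)$. Let $\pi_j$ be the orthogonal projection onto $E_j=F_j\cap F_{j-1}^\perp$, and set $A_j(x)=\pi_jDb(x)|_{E_j}$. By maximality, the family $\{A_j(x):x\in\mathbb R^d\}$ is irreducible on $E_j$.

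Let $\lambda^{(j)}$ be the top exponent of $\dot M=A_j(X_t)M$. Then
$$\lambda_1=\max_j\lambda^{(j)}. \tag{4}$$
Indeed, $J_t$ is block triangular and these propagators are its diagonal blocks, which gives "$\ge$". Conversely, put $D_\epsilon=\sum_j\epsilon^{-j}\pi_j$. By subadditivity, $\lambda_1\le T^{-1}\mathbb E_\nu\log\|D_\epsilon J_TD_\epsilon^{-1}\|$. Let $\epsilon\to0$, which removes the off-diagonal blocks. Then let $T\to\infty$, using the $L^1$ convergence in Kingman's theorem.

The difference $Z$ solves $\dot Z=\big(\int_0^1Db(X+rZ)\,dr\big)Z$. Hence the sets
$$\Delta_j=\{(x,y):y-x\in F_j\setminus F_{j-1}\}$$
are invariant. They partition the complement of the diagonal.

On $\Delta_j$, put $z=\pi_jZ\ne0$. Since $Z-z\in F_{j-1}$, we also have $b(X+Z)-b(X+z)\in F_{j-1}$. Therefore
$$\dot z=\pi_j\big(b(X+z)-b(X)\big)=\Big(\int_0^1A_j(X+rz)\,dr\Big)z. \tag{5}$$
In particular, $(X,z)$ is a Markov process.

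From now on we drop the index $j$ and write $E$, $A$, $\lambda$. We denote by $M_{s,t}$ the propagator of $A(X_t)$ and set $M_t=M_{0,t}$. By (H), $\|M_t^{\pm1}\|\le e^{C\Gamma_t}$.

### 2.2 A corrector for an irreducible block

Let $\zeta$ be an independent exponential time with parameter $\beta\in(0,1]$. Let $K$ be a closed ball centred at $0$, of radius at least $R$.

**Lemma 1.** *There are $\alpha,C>0$ such that, for all $\beta\in(0,1]$, $x\in K$ and unit $v\in E$,*
$$\mathbb E_x\big(\|M_\zeta\|/|M_\zeta v|\big)^\alpha\le C.$$

*Proof.* **Step 1: choice of a route.** Let $u,v\in E$ be unit vectors. By irreducibility, some product $P=A(x_n)\cdots A(x_1)$, possibly empty, satisfies $(u|Pv)\ne0$. By compactness, finitely many products suffice for all $(u,v)$, with $|(u|Pv)|\ge2c_0>0$.

List the points of these products in order, writing each point twice. This gives a sequence $p_1,\dots,p_k$; we may assume $k\ge1$. Set $p_0=x$ and
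$$\bar A_i=\int_0^1A\big((1-r)p_{i-1}+rp_i\big)\,dr .$$
For all unit $u,v$ there is then a set $I\subset\{1,\dots,k\}$ such that
$$\Big|\Big(u\,\Big|\prod_{i\in I}\bar A_i\,v\Big)\Big|\ge2c_0, \tag{6}$$
the factors being ordered from right to left.

**Step 2: one trial.** Let $s_1,\dots,s_k$ be independent, uniform on $[\eta,2\eta]$, and independent of $W$ and $\zeta$. Put $t_i=s_1+\dots+s_i$, $\theta=t_k$ and $a_i=X_{t_i}$, with $t_0=0$. Define paths $\omega_i$ on $[0,1]$ by
$$X_{t_{i-1}+rs_i}=(1-r)a_{i-1}+ra_i+\sqrt{s_i}\,\omega_i(r).$$
The trial *succeeds* on the event
$$G=\{|a_i-p_i|\le\eta\ \text{ and }\ \|\omega_i\|_\infty\le1\ \text{ for all }i\}.$$
We claim that, for $\eta$ and $\alpha$ small,
$$\mathbb P_x(G)\ge c,\qquad \mathbb E_x\Big[\mathbf 1_G\int|(u|M_\theta v)|^{-\alpha}\,Q(X_\theta,du)\Big]\le C. \tag{7}$$
These bounds are uniform in $x\in K$, in the unit vector $v$, and in the Markov kernel $Q$ from $\mathbb R^d$ to the unit sphere of $E$.

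We have $M_\theta=g_k(s_k)\cdots g_1(s_1)$, where $g_i(s)$ is the value at $r=1$ of the solution to
$$\partial_rg=s\,A\big((1-r)a_{i-1}+ra_i+\sqrt s\,\omega_i(r)\big)g,\qquad g|_{r=0}=\mathrm{Id}.$$
Fix $(a_i,\omega_i)_i$ satisfying the constraints in $G$. Then $g_i$ is $\mathcal C^1$ on $[\eta,2\eta]$, with
$$g_i=\mathrm{Id}+O(\eta),\qquad g_i'=\bar A_i+O(\sqrt\eta).$$
Set $F(s)=(u|g_k(s_k)\cdots g_1(s_1)v)$. By (6), we can fix $\eta$ so small that $|\partial_IF|\ge c_0$ on the whole cube $[\eta,2\eta]^k$, for some $I=I(u,v)$. Here $\partial_I=\prod_{i\in I}\partial_{s_i}$. Lemma 3 in the Appendix gives $\int|F|^{-2\alpha}ds\le C$ for small $\alpha$.

Suppose first that $X$ has the law of $x+\sigma W$. The $\omega_i$ are then Brownian bridges, independent of $(s_i,a_i)_i$. The latter vector has a density bounded above and below on the set defined by $G$. Integrating first in $s$ gives (7) for this law, with $2\alpha$ in place of $\alpha$.

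On $G$, the path stays in a fixed ball up to the bounded time $\theta$. We may therefore truncate the drift, and the Girsanov density and its inverse have bounded second moments. The Cauchy–Schwarz inequality yields (7).

**Step 3: repeated trials.** After a failure, wait an integer time until $X$ is back in $K$, and run a new trial with fresh durations. Let $[S,S']$ be the interval of the first successful trial. Each cycle has a uniformly bounded exponential moment and succeeds with probability at least $c$. Hence $S'$ is admissible.

On $\{\zeta\le S'\}$, the ratio in the lemma is at most $e^{C\Gamma_{S'}}$.

On $\{\zeta>S'\}$, let $u$ be a top right singular vector of $M_{S',\zeta}$. Then $|M_{S',\zeta}\xi|\ge\|M_{S',\zeta}\|\,|(u|\xi)|$ for every $\xi$. With $v'=M_Sv/|M_Sv|$, we get
$$\|M_\zeta\|/|M_\zeta v|\le e^{C\Gamma_{S'}}\,|(u|M_{S,S'}v')|^{-1}.$$
By the strong Markov property and the lack of memory of $\zeta$, the conditional law of $u$, given $\zeta>S'$ and the past up to $S'$, depends only on $X_{S'}$. The expected number of trials is at most $1/c$. Summing (7) over the trials therefore gives
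$$\mathbb E\big[|(u|M_{S,S'}v')|^{-\alpha};\,\zeta>S'\big]\le C.$$
Decrease $\alpha$ and conclude by (3) and the Cauchy–Schwarz inequality. $\square$

**Proposition 1.** *There is a continuous function $\phi:K\times(E\setminus\{0\})\to\mathbb R$ with the following properties.*

- *(i) $|\phi(x,v)-\log|v||\le C_0$.*
- *(ii) For every sufficiently small $\alpha>0$,*
$$|\phi(x,v)-\phi(x,v')|\le C_\alpha\Big(\frac{|v-v'|}{|v|\wedge|v'|}\Big)^\alpha .$$
- *(iii) If $\tau$ is admissible and $X_\tau\in K$, then*
$$\mathbb E_x\,\phi(X_\tau,M_\tau v)=\phi(x,v)+\lambda\,\mathbb E_x\tau .$$

*Proof.* Set
$$c_\beta=\mathbb E_\nu\log\|M_\zeta\|,\qquad \phi_\beta(x,v)=\mathbb E_x\log|M_\zeta v|-c_\beta .$$
The quantity $\beta c_\beta$ is bounded and tends to $\lambda$ as $\beta\to0$. We work on a ball $K'$ containing the $1$-neighbourhood of $K$.

Couple $X^x$ with a stationary solution $X'$ so that they coincide after a time $T$ with exponential tails. At all times, the logarithms of the norms of the two propagators differ by at most $\int_0^T(\|A(X_s)\|+\|A(X'_s)\|)\,ds$. This variable has bounded expectation. Together with Lemma 1, this proves (i) for $\phi_\beta$, uniformly in $\beta$.

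Property (ii) for $\phi_\beta$ follows from Lemma 1, the bound $\log(1+s)\le s^\alpha/\alpha$, and
$$\phi_\beta(x,v')-\phi_\beta(x,v)\le\mathbb E_x\log\Big(1+\frac{|v'-v|\,\|M_\zeta\|}{|M_\zeta v|}\Big).$$

Let $|v|=1$, and let $\tau$ be admissible with $X_\tau\in K'$. The strong Markov property gives
$$\phi_\beta(x,v)=\mathbb E\big[\mathbf 1_{\zeta\le\tau}\log|M_\zeta v|\big]+\mathbb E\big[e^{-\beta\tau}\phi_\beta(X_\tau,M_\tau v)\big]-c_\beta\,\mathbb E\big[1-e^{-\beta\tau}\big]. \tag{8}$$
The first term is bounded in modulus by $C\beta\,\mathbb E[\tau\Gamma_\tau]$.

Apply (8) to the exit time from a ball $B(x_0,r)$, with $x_0\in K$ and $r\le1$. Using (i) and (ii), we see that $\phi_\beta(x,v)-\mathbb E_x\phi_\beta(X_\tau,v)$ tends to $0$ with $r$, uniformly in $\beta$, $v$ and $x\in B(x_0,r)$. The function $x\mapsto\mathbb E_x\phi_\beta(X_\tau,v)$ is uniformly bounded, and harmonic for the generator of (1) in $B(x_0,r)$. Interior gradient estimates then show that $(\phi_\beta)$ is equicontinuous on $K\times\{|v|=1\}$.

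Let $\phi$ be a uniform limit along a sequence $\beta\to0$. It is extended to all $v\neq0$ by the relation $\phi(x,sv)=\phi(x,v)+\log s$, which each $\phi_\beta$ satisfies. Properties (i) and (ii) pass to the limit, and (8) becomes (iii) by dominated convergence. $\square$

### 2.3 Proof of Theorem 1

**Step 1: equivalence of (i) and (ii).** If (ii) holds, every invariant distribution is carried by the diagonal, so (i) holds.

Conversely, assume (i) and put
$$a(t)=\iint\mathbb E\big(|X^x_t-X^y_t|\wedge1\big)\,\nu(dx)\nu(dy).$$
Starting from $\nu\otimes\nu$, the Cesàro means of the laws of the pair converge to $\nu_\Delta$. Hence $\inf_ta(t)=0$.

At time $s$, introduce an independent third point with law $\nu$ and let it follow the same flow. The triangle inequality gives
$$\mathbb E(|Z_{s+t}|\wedge1)\le2a(t)+\|\mathrm{Law}(X_s)-\nu\|_{TV}+\|\mathrm{Law}(Y_s)-\nu\|_{TV}.$$
Letting $s\to\infty$ and minimizing over $t$ proves (ii).

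**Step 2: an induced chain.** Fix a block. Take $K=\bar B(0,R)$ and
$$\mathcal K=K\times\{z\in E:0<|z|\le2R\}.$$
We realize the process (5) started from $(x,z)$ by choosing $y=x+z$. Since $|z_t|\le|Z_t|$, we have $(X_t,z_t)\in\mathcal K$ whenever $X_t,Y_t\in K$. So $\mathcal K$ is a.s. reached at an integer time from every point. For each fixed $n$, the $n$-th integer return time to $\mathcal K$ is admissible.

We first show that $z$ can be made to contract. Choose $L$ such that $(b(x)|x)\le-|x|$ for $|x|\ge L-2R$, with $L>2R$. For a unit vector $e\in E$ and $0<s\le2R$,
$$\int_{-L}^{L}\big(b(re+se)-b(re)\,\big|\,e\big)\,dr=\Big(\int_L^{L+s}-\int_{-L}^{-L+s}\Big)(b(re)|e)\,dr\le-2s .$$
Thus for $z=se$ there is a point $\xi$ with $|\xi|\le L$ such that
$$\int_0^1(A(\xi+rz)e|e)\,dr\le-1/L .$$

Let $N$ be a large integer. Consider the event that, during $[0,1/N]$, the path $X$ stays in $B(0,R+L+1)$, lies within $1/N$ of $\xi$ except for a total time at most $N^{-2}$, and ends in $K$. By Girsanov's theorem, its probability is bounded below uniformly on $\mathcal K$.

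On this event, $z_t$ and $z_t/|z_t|$ move by $O(1/N)$. By (5), $\log|z_t|$ decreases over the interval by at least $1/(LN)-O(N^{-2})\ge1/(2LN)$. Now iterate. With probability bounded below, the first $n$ return times are $1,\dots,n$ and $|z_n|\le e^{-n/(2L)}|z|$.

Fix $n_0\ge4L(1+C_0)$. Let $\tau=\tau_1,\tau_2,\dots$ be the return times of ranks $n_0,2n_0,\dots$, and let $\tau_0=0$. Set
$$\Phi_n=\phi(X_{\tau_n},z_{\tau_n}),\qquad \delta\Phi=\Phi_1-\Phi_0 .$$
The sequence $(\Phi_n)$ is bounded above by a constant. We claim that, for some $\alpha>0$ and uniformly over starting points in $\mathcal K$,
$$\mathbb P(\delta\Phi\le-2)\ge c,\qquad \mathbb E|\delta\Phi|\le C,\qquad |\mathbb E\,\delta\Phi-\lambda\,\mathbb E\tau|\le Ce^{\alpha\Phi_0}. \tag{9}$$

The first bound follows from the contraction above and Proposition 1(i). For the other two, (5), (H) and Duhamel's formula give
$$e^{-C\Gamma_\tau}\le\frac{|z_\tau|}{|z|},\ \frac{|M_\tau z|}{|z|}\le e^{C\Gamma_\tau},\qquad |z_\tau-M_\tau z|\le e^{C\Gamma_\tau}|z|^2 .$$
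The second bound now follows from (3). By Proposition 1(ii) and (iii),
$$|\mathbb E\,\delta\Phi-\lambda\mathbb E\tau|\le C|z|^\alpha\,\mathbb Ee^{C\alpha\Gamma_\tau},$$
and (3) gives the third bound for small $\alpha$.

**Step 3: $\lambda_1\le0$ implies weak confluence.** Suppose that an invariant distribution charges the complement of the diagonal. Conditioning it on a suitable $\Delta_j$ produces an invariant distribution for the process (5), and $\lambda\le0$ by (4). Its normalized restriction to $\mathcal K$ is invariant for the induced chain. We may thus assume that $(\Phi_n)$ is stationary.

Let $G(\ell)=\mathbb P(\Phi_0<-\ell)$ and $f(s)=(-s-\ell)^+$. We have $\mathbb E[f(\Phi_1)-f(\Phi_0)]=0$. To see this, truncate $f$ and use dominated convergence, since $\delta\Phi$ is integrable. Moreover,
$$f(\Phi_1)-f(\Phi_0)\ge-\delta\Phi\,\mathbf 1_{\Phi_0<-\ell}+f(\Phi_1)\,\mathbf 1_{\Phi_0\ge-\ell}.$$
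Take expectations and use (9) with $\lambda\le0$:
$$c\big(G(\ell-1)-G(\ell)\big)\le\mathbb E\big[f(\Phi_1);\Phi_0\ge-\ell\big]\le\mathbb E\big[\delta\Phi;\Phi_0<-\ell\big]\le Ce^{-\alpha\ell}G(\ell).$$
Summing over the integers $\ell>\ell_0$ gives $G(\ell_0)\le Ce^{-\alpha\ell_0}G(\ell_0)$. Hence $G(\ell_0)=0$ for large $\ell_0$.

On the other hand, stationarity and the first bound in (9) give $G(\ell+2)\ge cG(\ell)$. So $G$ vanishes identically, which is absurd.

**Step 4: $\lambda_1>0$ excludes weak confluence.** By (4), some block has $\lambda>0$. Start from a point of $\mathcal K$. Since $\Phi_n$ is bounded above and $\tau\ge1$, (9) yields
$$C\sum_{k<n}\mathbb Ee^{\alpha\Phi_k}\ge\lambda n-C .$$
The variables $e^{\alpha\Phi_k}$ are bounded and comparable to $|z_{\tau_k}|^\alpha$. So there is $\epsilon>0$ such that, for large $n$,
$$\mathbb E\,\#\{k<n:|z_{\tau_k}|\ge\epsilon\}\ge cn .$$
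Also $\mathbb E\tau_n\le Cn$. For $N$ large enough, Markov's inequality gives
$$\sum_{i\le Nn}\mathbb P(|Z_i|\ge\epsilon)\ge cn-n\,\mathbb P(\tau_n>Nn)\ge cn/2 .$$
Thus (ii) fails, and (a) is proved.

**Step 5: $\lambda_1\ge0$ excludes pathwise confluence.** Choose a block with $\lambda\ge0$, and let $f(s)=s+e^{\alpha s/2}$. The function $e^s-1-s$ is non-negative, and bounded away from $0$ on $(-\infty,-\alpha]$. Hence (9) gives
$$\mathbb Ef(\Phi_1)-f(\Phi_0)\ge-Ce^{\alpha\Phi_0}+e^{\alpha\Phi_0/2}\big(c-Ce^{\alpha\Phi_0}\big).$$
The right-hand side is non-negative when $\Phi_0\le-\ell_0$, for $\ell_0$ large.

Start $f(\Phi_n)$ at any fixed index and stop it when $\Phi_n>-\ell_0$. This is a submartingale bounded above, so it has a finite limit. Therefore $\mathbb P(\Phi_n\to-\infty)=0$, and so $\mathbb P(Z_t\to0)=0$ for the pair $(x,x+z)$.

**Step 6: $\lambda_1<0$ implies pathwise confluence.** Choose $T>0$ and $\epsilon\in(0,1)$ such that $\mathbb E_\nu\log(\|J_T\|+\epsilon)<0$. Let $J^{(n)}$ be the propagator of $Db(X_t)$ over $[nT,(n+1)T]$, and set
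$$G_n=C\int_{nT}^{(n+1)T}(1+|X_s|^m)\,ds .$$
For $C$ large, (H) and Gronwall's lemma show the following. If $|Z_{nT}|\le\epsilon e^{-G_n}$, then
$$\sup_{[nT,(n+1)T]}|Z|\le e^{G_n}|Z_{nT}|,\qquad |Z_{(n+1)T}|\le(\|J^{(n)}\|+\epsilon)\,|Z_{nT}| .$$
Under $\mathbb P_\nu$, the ergodic theorem shows that $G_n=o(n)$ and that $\prod_{k<n}(\|J^{(k)}\|+\epsilon)$ decays exponentially. There is therefore a functional $r\ge0$ of the path $X$, positive $\mathbb P_\nu$-a.s., such that $0<|Z_0|\le r(X)$ forces exponential decay of $Z$.

For arbitrary $x,y$ and $\kappa>0$, the probability of exponential decay is thus at least
$$\mathbb P(|Z_t|\le\kappa)-\mathbb P\big(r(X_{t+\cdot})<\kappa\big).$$
By (a) and convergence in total variation, this tends to $1-\mathbb P_\nu(r<\kappa)$ as $t\to\infty$. Let $\kappa\to0$. $\square$

## 3. Gradient systems: a counterexample in dimension 2

We now consider
$$dX_t=-\nabla U(X_t)\,dt+\sigma\,dW_t,\qquad \sigma>0. \tag{10}$$
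When $d=1$, an integration by parts gives $\lambda_1=-2\sigma^{-2}\int(U')^2d\nu<0$. This is the only dimension in which the gradient structure forces confluence.

**Theorem 2.** *Let $d\ge2$ and $\sigma>0$. There is $U\in\mathcal C^\infty(\mathbb R^d)$ such that $-\nabla U$ satisfies* (H) *and $\lambda_1>0$. In particular, (10) is not weakly confluent.*

*When $d=2$, for any given $p\ge1$, the potential can be chosen radial and equal to $|x|^{2p}$ outside a compact set.*

**Remark 2.** ▷ For $p>1$, this potential satisfies the assumptions of [LPP, Corollary 4], which gives weak confluence for $\sigma$ above a threshold $\sigma_c$. That threshold therefore cannot be removed in general. We do not address the conjecture in [LPP] that $\sigma_c=0$ under an additional condition on the minimizers of $U$.

▷ The potential is a high barrier on a disc, surrounded by a shallow moat, and followed by a very slow confinement. At first order, the barrier is neutral, as in [BCJ], and the moat makes the exponent positive.

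### 3.1 A lower bound for the exponent

Take $d=2$, $\sigma=\sqrt2$ and $U(x)=u(s)$, where $s=\log|x|$. Let $\psi$ be the angle from $x$ to a tangent vector $v$. For a function $h(s,\psi)$ that is $\pi$-periodic in $\psi$, define
$$\mathcal Dh=h_{ss}+h_{\psi\psi}-u'h_s+\Big(\frac{u''}2-u'\Big)\big(\sin2\psi\;h_\psi-\cos2\psi\big)-\frac{u''}2 .$$

We allow $u$ and $h$ to be continuous and only piecewise smooth, that is, smooth on each closed interval delimited by finitely many points $s_j$. Writing $[\,\cdot\,]$ for the jump at $s_j$, the corresponding atom of $\mathcal Dh$ is
$$\mathcal D_jh=[h_s]+\frac{[u']}2\big(\sin2\psi\;h_\psi-\cos2\psi-1\big).$$

**Lemma 2.** *Assume that $u$ and $h$, viewed as functions of $x$ and $v/|v|$, extend smoothly to $x=0$. Assume that, for large $s$, $u=ce^{2ps}+c'$ with $c>0$, and $h$ is bounded together with its derivatives. Suppose that*
$$\mathcal I:=\int_{\mathbb R}e^{-u}\min_\psi\mathcal Dh\;ds+\sum_je^{-u(s_j)}\min_\psi\mathcal D_jh>0 .$$
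*Then some mollification of $u$ defines a smooth radial potential, of the same form at infinity, with $\lambda_1>0$.*

*Proof.* Suppose first that $u$ and $h$ are smooth. The radial and tangential eigenvalues of $D^2U$ are $e^{-2s}(u''-u')$ and $e^{-2s}u'$. Along $\dot v=-D^2U(X_t)v$, we therefore have
$$e^{2s}\frac d{dt}\log|v|=-\frac{u''}2-\Big(\frac{u''}2-u'\Big)\cos2\psi,\qquad e^{2s}\frac d{dt}\arg v=\Big(\frac{u''}2-u'\Big)\sin2\psi .$$
So the generator of $(X_t,v_t)$ maps $\log|v|+h$ to $e^{-2s}\mathcal Dh$.

Start $X$ from $\nu$, which is proportional to $e^{-u}e^{2s}\,ds\,d(\arg x)$. Itô's formula gives
$$\mathbb E_\nu\log\|J_t\|\ge\frac{2\pi t}{\int e^{-U}dx}\;\mathcal I-2\|h\|_\infty .$$
Hence $\lambda_1>0$.

In general, convolve both $u$ and $h$ in the variable $s$ with the same smooth, compactly supported approximate identity $\eta_\epsilon\ge0$. The conditions at $\pm\infty$ are preserved. Near $s_j$, the new function $\mathcal Dh$ equals
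$$\eta_\epsilon(s-s_j)\big(\mathcal D_jh+o(1)\big)+O(1),$$
uniformly in $\psi$. Away from the points $s_j$, it converges to the original $\mathcal Dh$, uniformly in $\psi$. It is $O(e^{2s})$ near $-\infty$ and $O(e^{2ps})$ near $+\infty$, uniformly in $\epsilon$. By dominated convergence, the new value of $\mathcal I$ tends to the old one. $\square$

### 3.2 Proof of Theorem 2

Replacing $U$ by $\frac{\sigma^2}2U(L\,\cdot)$, and $\sqrt2$ by $\sigma$, multiplies $\lambda_1$ by $L^2\sigma^2/2$. For $d>2$, we add $\sum_{i\ge3}x_i^2$ to a planar example with $p=1$; the Jacobian is then block diagonal. It is therefore enough to find $(u,h)$ as in Lemma 2.

**Step 1: the construction.** Let $\delta>0$ be small, and set
$$a=1-\delta^2,\qquad B=\frac{8a}{(1+a)^2},\qquad q(s)=ae^{-2|s|},$$
$$s_0=0,\qquad s_1=\tfrac12\log2,\qquad s_2=\delta^{-3}.$$
Define $u$ by $u(0)=0$ and
$$u'(s)=\begin{cases}(\delta-B)\,e^{2s}\,\dfrac{1+q}{1-q},& s<0,\\[2mm] \delta\,e^{2s}\,\dfrac{1+q}{1-q},&0<s<s_1,\\[2mm] \delta^2,&s_1<s<s_2,\\[1mm] e^{2p(s-s_2)},&s>s_2.\end{cases}$$
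Put $\rho=e^{-u}$. Since $B\to2$ as $\delta\to0$, we have $\rho\le\rho(0)=1$.

For $0<r<1$, let
$$k_r(\psi)=\mathrm{Re}\,\frac{e^{2i\psi}}{1-re^{2i\psi}}=\sum_{n\ge1}r^{n-1}\cos2n\psi .$$
This function is bounded below by $-1/(1+r)$.

We take $h=h_0+h_1+h_2$, where
$$h_0=\log|1-q(s)e^{2i\psi}|,$$
$$h_1=\mathbf 1_{s\ge0}\;\frac{9\delta}8\sum_{n\ge1}\frac{2^{-n}}n\Big(e^{-2n|s-s_1|}-e^{-2n(s+s_1)}\Big)\cos2n\psi,$$
$$h_2=\frac{\delta^2}4\,\chi(s)\cos2\psi .$$
Here $\chi$ is a fixed smooth function, equal to $0$ for $s\le s_1$ and to $1$ for $s\ge s_1+1$.

The regularity assumptions of Lemma 2 hold. Indeed, for $s<0$ both $q=a|x|^2$ and $qe^{2i\psi}$ are smooth in $(x,v/|v|)$.

Away from the points $s_j$, the functions $h_0$ and $h_1$ are harmonic in $(s,\psi)$. Moreover $h_1(0,\cdot)=0$, and termwise differentiation gives
$$[\partial_sh_1]_{s_0}=\tfrac98\,\delta\,k_{1/4},\qquad [\partial_sh_1]_{s_1}=-\tfrac94\,\delta\,k_{1/2}. \tag{11}$$

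**Step 2: an exact computation.** Direct differentiation gives
$$\partial_sh_0=-q'k_q,\qquad \sin2\psi\;\partial_\psi h_0-\cos2\psi=q-(1-q^2)k_q .$$
Consequently,
$$\mathcal Dh_0=-\tfrac12(1-q)u''-qu'+\Big(u'q'-(1-q^2)\big(\tfrac12u''-u'\big)\Big)k_q, \tag{12}$$
$$\mathcal D_jh_0=-\tfrac12(1-q)[u']-\Big([q']+\tfrac12(1-q^2)[u']\Big)k_q. \tag{13}$$
We examine the coefficient of $k_q$ in each place.

- For $s<s_1$, $s\ne0$, we have $u''/u'=2+2q'/(1-q^2)$. The coefficient in (12) vanishes.
- At $s_0$, we have $[q']=-4a$ and $[u']=8a/(1-a^2)$. The coefficient in (13) vanishes.
- At $s_1$, we have $[q']=0$, $q=a/2$ and $[u']=-6\delta+O(\delta^2)$. The last term of (13) is $\frac94\delta k_{1/2}+O(\delta^2)$. By (11), $h_1$ cancels it up to $O(\delta^2)$.

**Step 3: the terms independent of $\psi$.** Let $\mathcal I_0$ be the contribution to $\mathcal I$ of the terms of (12) and (13) that do not involve $k_q$, over $(-\infty,s_1]$ and including both atoms. Integrate by parts, using $u'(s_1+)=\delta^2$:
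$$\mathcal I_0=-\int_{-\infty}^{s_1}\rho\,u'\Big(\tfrac12(1-q)u'+\tfrac12q'+q\Big)ds+O(\delta^2).$$

On $(0,s_1)$, we have $\frac12q'+q=0$ and $1-q\asymp s+\delta^2$. Thus
$$|u'|\le\frac{C\delta}{s+\delta^2},\qquad |u''|\le\frac{C\delta}{(s+\delta^2)^2}, \tag{14}$$
and this interval contributes $O(\delta^2\log\frac1\delta)$.

On $(-\infty,0)$, we have $-\rho u'=\rho'\ge0$, $q'=2q$ and $e^{2s}=q/a$. Since $q\le a$, the bracket in the integral satisfies
$$q\Big(2-\frac{(B-\delta)(1+q)}{2a}\Big)\ge q\Big(2-\frac4{1+a}+\delta\Big)\ge q\,(\delta-2\delta^2).$$
For each fixed $s<0$, $\rho(s)\to0$ as $\delta\to0$, because $\int_s^0(1-q)^{-1}\to\infty$. By dominated convergence,
$$\int_{-\infty}^0\rho'q\,ds=a-2\int_{-\infty}^0\rho\,q\,ds\longrightarrow1 .$$
We conclude that
$$\mathcal I_0\ge\delta-o(\delta). \tag{15}$$

**Step 4: the remaining terms.** There are none for $s<0$. The others are as follows.

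- *At $s_0$.* Since $h_1(0,\cdot)=0$, the only remaining term is
$$\tfrac98\delta\,k_{1/4}\ge-\tfrac98\cdot\tfrac45\,\delta=-\tfrac9{10}\,\delta .$$

- *On $(0,s_1)$.* We have $|\partial_sh_1|\le C\delta$ and $|\partial_\psi h_1|\le C\delta s$. By (14), the terms involving $h_1$ are $O(\delta^2/(s+\delta^2))$. They contribute $O(\delta^2\log\frac1\delta)$.

- *At $s_1$.* After the cancellation of Step 2, what remains is $O(\delta^2)$, including the term in $[u']\,\partial_\psi h_1$.

- *On $(s_1,s_2)$.* Here $u'=\delta^2$ and $u''=0$, and the derivatives of $h_0$ and $h_1$ are $O(e^{-2s})$. For $s\ge s_1+1$, the term $\delta^2\cos2\psi$ in $\mathcal Dh$ is cancelled by $\partial_\psi^2h_2$. Hence $\mathcal Dh=O(\delta^2e^{-2s}+\delta^4)$ on the whole interval. Since $\rho\le e^{-\delta^2(s-s_1)}$, the contribution is $O(\delta^2)$.

- *On $[s_2,\infty)$.* The atom at $s_2$ is $O(1)$, and $|\mathcal Dh|\le Cu'$ beyond it. The contribution is $O(\rho(s_2))=O(e^{-1/\delta})$.

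Adding these bounds to (15) gives
$$\mathcal I\ge\frac{\delta}{10}-o(\delta),$$
which is positive for small $\delta$. Lemma 2 yields $\lambda_1>0$, and Theorem 1 shows that weak confluence fails. $\square$

## 4. The critical case and the Richardson–Romberg extrapolation

**Corollary 1.** *There is a smooth radial potential on $\mathbb R^2$, equal to $|x|^2$ outside a compact set, for which $\lambda_1$ takes positive, zero and negative values as $\sigma$ varies. At a zero of $\lambda_1$, the system (10) is weakly confluent but not pathwise confluent.*

*Proof.* Take $U$ from Theorem 2 with $p=1$, so that $\lambda_1>0$ for one value of $\sigma$. The exponent is at most the $\nu$-average of the largest eigenvalue of $-D^2U$. This average tends to $-2$ as $\sigma\to\infty$, since the mass of $\nu$ leaves every compact set.

It remains to show that $\lambda_1$ is continuous in $\sigma$. The blocks in (4) do not depend on $\sigma$, so we may consider a single block. Let $\mathfrak m$ be an invariant distribution of the process $(X_t,M_te/|M_te|)$. By stationarity,
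$$\beta\,\mathbb E_{\mathfrak m}\log|M_\zeta e|=\int(A(x)e|e)\,d\mathfrak m .$$
Since $A$ is bounded, Lemma 1 and dominated convergence show that the left-hand side differs from $\beta c_\beta$ by $o(1)$ as $\beta\to0$. Hence $\lambda=\int(A(x)e|e)\,d\mathfrak m$ for *every* such $\mathfrak m$.

When $\sigma_n\to\sigma$, the corresponding invariant distributions are tight, and their limit points are invariant for $\sigma$. This proves continuity. The last assertion follows from Theorem 1. $\square$

**Remark 3.** The central limit theorem for the extrapolated scheme [LPP, Theorem 3] assumes that the duplicated system has a unique invariant distribution. For (1) under (H), with both Euler schemes driven by the same Brownian path, this assumption holds exactly when $\lambda_1\le0$.

In that case, and under the other hypotheses of that theorem, the asymptotic variance is $\int|\sigma^*\nabla g|^2d\nu$, where $g$ solves the Poisson equation. This is the minimal value [LPP, Proposition 10]. Theorem 2 shows that the assumption can fail for Langevin dynamics in the plane. We do not determine the variance in that situation.

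## Appendix. A sublevel estimate

The following is a simple case of the estimates of Carbery, Christ and Wright [CCW].

**Lemma 3.** *Let $F$ be a function on $[\eta,2\eta]^k$ whose mixed derivatives in distinct variables exist and are continuous. Suppose that $|\partial_IF|\ge c_0$ for some $I\subset\{1,\dots,k\}$. Then*
$$\mathrm{Leb}\{|F|\le\epsilon\}\le C\epsilon^{2^{-k-1}}\qquad\text{for all }\epsilon\in(0,1],$$
*where $C$ depends only on $k$, $\eta$ and $c_0$.*

*Proof.* The case $I=\emptyset$ is trivial. Otherwise, let $n=|I|$ and freeze the variables outside $I$. Let $P$ be the normalized measure of $\{|F|\le\epsilon\}$ in the remaining cube.

Choose independent uniform points $s,s'$ in that cube. Applying the Cauchy–Schwarz inequality once in each coordinate shows that, with probability at least $P^{2^n}$, all $2^n$ vertices of the box spanned by $s$ and $s'$ satisfy $|F|\le\epsilon$.

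The alternating sum of $F$ over these vertices is, up to sign, the integral of $\partial_IF$ over the box, and $\partial_IF$ has constant sign. So this event implies
$$c_0\prod_{i\in I}|s_i-s_i'|\le2^n\epsilon .$$
Since $\mathbb E|s_i-s_i'|^{-1/2}<\infty$, Markov's inequality bounds its probability by $C\sqrt\epsilon$. Thus $P^{2^n}\le C\sqrt\epsilon$. Integrating over the frozen variables completes the proof. $\square$
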